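\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[left=1in,top=1in,bottom=1.3in,right=1in]{geometry}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

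\title{The Separation Principle for Polynomially Stable Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when an infinite-dimensional linear system can be stabilized polynomially by dynamic output feedback. For semigroups that are similar to contraction semigroups we prove an exact separation principle: a stabilizing controller exists if and only if the system is stabilizable and detectable, and the closed-loop system attains the slower of the two decay rates. No collocation, smoothness, smallness or rank conditions are needed. The result holds for every rate of resolvent growth and for all well-posed linear systems. We also show that the principle is false without the similarity assumption. There is a polynomially stabilizable and polynomially detectable system with one input and one output for which no controller makes the closed-loop semigroup even bounded. We apply the results to wave equations whose actuators and sensors are in different places.
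\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about stabilizing a linear system
\begin{equation}
\label{eq:plant}
\dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t)
\end{equation}
on a Hilbert space $X$ by a controller that sees only the output,
\begin{equation}
\label{eq:contr}
\dot z(t)=A_cz(t)+B_cy(t),\qquad u(t)=C_cz(t).
\end{equation}
Here $A$ and $A_c$ generate strongly continuous semigroups $T(t)$ and $T_c(t)$, and for the moment the other operators are bounded. The closed-loop semigroup $T_e(t)$ is generated by the operator matrix
\begin{equation}
\label{eq:Ae}
A_e=\pmat{A&BC_c\\B_cC&A_c},\qquad \Dom(A_e)=\Dom(A)\times\Dom(A_c).
\end{equation}
The task is to choose $(A_c,B_c,C_c)$ so that $T_e(t)$ is stable.

For exponential stability the solution is the classical \emph{separation principle}~\cite[Sec.~5.3]{CZ}. One looks separately for $K$ and $L$ such that $A+BK$ and $A+LC$ generate stable semigroups, and takes the observer-based controller $A_c=A+BK+LC$, $B_c=-L$, $C_c=K$. In the coordinates $(x,x-z)$ the operator $A_e$ becomes
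\begin{equation}
\label{eq:tri}
\pmat{A+BK&-BK\\0&A+LC},
\end{equation}
and this matrix inherits exponential stability from its diagonal. Many hyperbolic systems, however, can only be stabilized polynomially, or even more slowly. For them the argument breaks down, even if the system conserves energy and $K$ and $L$ are the natural damping feedbacks.

\begin{example}
\label{ex:observer}
Let $\alpha>0$ and $\delta_n=n^{-\alpha/2}$. On $X=\ell^2(\N;\C^2)$ let $A$, $B$ and $C$ be the direct sums of
\[
A_n=\pmat{in&\delta_n\\-\delta_n&in},\qquad B_n=\pmat{1\\0},\qquad C_n=\pmat{0&1},
\]
and let $K=-B^*$ and $L=-C^*$. With $\mu=\lambda-in$ and $p=\mu^2+\mu+\delta_n^2$, the $n$th blocks of the resolvents of $A+BK$ and $A+LC$ at $\lambda$ are
\[
\frac1p\pmat{\mu&\delta_n\\-\delta_n&\mu+1}\qquad\text{and}\qquad
\frac1p\pmat{\mu+1&\delta_n\\-\delta_n&\mu}.
\]
For $\mu\in i\R$ their norms are at most a constant times $(\delta_n^2+\abs\mu)^{-1}$. Both operators therefore generate contraction semigroups that are polynomially stable with exponent $\alpha$. The resolvent of~\eqref{eq:tri} has the entry $-\delta_n(\mu+1)/p^2$. At $\lambda=\delta_n^2+in$ its modulus is at least $(9\delta_n\re\lambda)^{-1}$. Since $\delta_n\to0$, the closed-loop semigroup is unbounded.
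\end{example}

The example leaves open whether some other controller works. We prove that one always does, provided that the semigroups generated by $A+BK$ and $A+LC$ are contractive with respect to equivalent inner products. The two inner products may differ, and nothing is assumed about the open-loop semigroup. If the two semigroups are polynomially stable with exponents $\alpha_1$ and $\alpha_2$, then our closed-loop semigroup is polynomially stable with $\max\{\alpha_1,\alpha_2\}$. Within the same class of semigroups the converse holds with the same exponent. Thus output feedback costs nothing in the rate of decay. We prove this equivalence for arbitrary resolvent growth, and extend it to well-posed linear systems, in which $B$ and $C$ may be unbounded. When $T(t)$ is itself contractive, we also give an explicit controller. It differs from the observer-based one by a single factor of $2$.

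The assumption on the inner products holds for dissipative systems and for stable generators with a Riesz basis of eigenvectors, but it cannot be dropped. We construct a system with scalar input and output such that $A+BK$ and $A+LC$ generate polynomially stable semigroups, while \emph{every} controller produces an unbounded closed-loop semigroup. So the separation principle for polynomial stability, unlike the one for exponential stability, is false in general.

Polynomial stability of the matrices~\eqref{eq:Ae} and~\eqref{eq:tri} was studied by Paunonen~\cite{Pau14}, with observer-based stabilization as one of the motivations. The results of~\cite{Pau14} apply to~\eqref{eq:tri} if one diagonal block is exponentially stable, or if the coupling is sufficiently smoothing relative to $\alpha_1$ and $\alpha_2$. The closest later work is by Fkirine and Paunonen~\cite{FP}, who design observer-based controllers for boundary control systems. When both diagonal blocks are only polynomially stable, they obtain polynomial closed-loop stability for a class of systems with collocated inputs and outputs. Decay rates under the static collocated feedback $u=-B^*x$ are studied in~\cite{CPSST}, and the exponential theory for regular linear systems is developed in~\cite{WC}. We know of no earlier necessary and sufficient condition for polynomial stabilization by output feedback, and of no earlier counterexample to the principle.

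Our construction has two ingredients. The first is a converse Lyapunov theorem that encodes the growth of the resolvent in a dissipation inequality, with no loss in the rate. For related links between decay rates and admissibility, see Wakaiki~\cite{Wak}. The second is the extension theorem of Phillips~\cite{Phi} for dual pairs of dissipative operators, which we derive from Parrott's lemma~\cite{Par}. The form of the closed-loop energy is borrowed from finite-dimensional controller design by matrix inequalities~\cite{SGC}, and the idea of correcting an observer by terms taken from a Lyapunov function appears in nonlinear control~\cite{PA}. The counterexample is built on the power bounded operator of Foguel~\cite{Fog,Hal}, whose lacunary coefficients were also exploited by Lebow~\cite{Lebow}.

Section~\ref{sec:background} fixes the terminology and recalls the tools we use, and Section~\ref{sec:main} states the main results. The Lyapunov theorem is proved in Section~\ref{sec:lyap}. Sections~\ref{sec:bounded} and~\ref{sec:wp} contain the proofs for bounded and for unbounded $B$ and $C$, respectively. The counterexample is in Section~\ref{sec:counter}, and wave equations are treated in Section~\ref{sec:wave}. Section~\ref{sec:concl} summarizes the results and their limits.

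\section{Background on Nonuniform Stability and Well-Posed Systems}
\label{sec:background}

All spaces are complex Hilbert spaces, and a \emph{generator} is the generator of a strongly continuous semigroup. We write $R(\lambda,A)=(\lambda-A)^{-1}$, and $\omega_0(A)$ is the growth bound of the semigroup generated by $A$. The open right half-plane is $\C^+$. The notation $a\lesssim b$ means $a\le cb$, where $c$ does not depend on the vectors involved or on the frequency $\omega$. We write $D=d/dr$ for the generator of the unitary translation group on a scalar or vector-valued space $L^2(\R)$. Throughout, $M:[0,\infty)\to[1,\infty)$ is an arbitrary nondecreasing function.

\begin{definition}
\label{def:stab}
Let $A$ generate a semigroup $T(t)$ on $X$.
\begin{itemize}
\item[(a)] $T(t)$ is \emph{polynomially stable with $\alpha>0$} if it is bounded, $i\R\subset\rho(A)$, and $\norm{T(t)A^{-1}}=O(t^{-1/\alpha})$ as $t\to\infty$.
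\item[(b)] $A$ is \emph{$M$-stable} if $T(t)$ is contractive with respect to some equivalent inner product on $X$, if $i\R\subset\rho(A)$, and if for some $c\ge1$
\[
\norm{R(i\omega,A)}\le c\,M(\abs\omega+c),\qquad\omega\in\R .
\]
\end{itemize}
\end{definition}

The first requirement in (b) says that $T(t)$ is similar to a contraction semigroup. Clearly $A$ is $M$-stable if and only if $A^*$ is. Boundary points of the spectrum are approximate eigenvalues. For a generator that is dissipative in an equivalent inner product, $M$-stability therefore follows from the estimate
\begin{equation}
\label{eq:lower}
\norm x\le c\,M(\abs\omega+c)\norm{(i\omega-A)x},\qquad x\in\Dom(A),\ \omega\in\R .
\end{equation}

Part (a) of the next lemma is~\cite[Thm.~2.4]{BT}, and part (b) is from~\cite{Gom}.

\begin{lemma}
\label{lem:known}
Let $A$ generate a semigroup $T(t)$ on $X$.
\begin{itemize}
\item[\textup{(a)}] If $T(t)$ is bounded and $i\R\subset\rho(A)$, then $T(t)$ is polynomially stable with $\alpha$ if and only if $\norm{R(i\omega,A)}=O(\abs\omega^\alpha)$ as $\abs\omega\to\infty$.
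\item[\textup{(b)}] $T(t)$ is bounded if and only if $\C^+\subset\rho(A)$ and for all $x\in X$
\[
\sup_{\sigma>0}\ \sigma\int_\R\bigl(\norm{R(\sigma+is,A)x}^2+\norm{R(\sigma+is,A^*)x}^2\bigr)\,ds<\infty .
\]
\end{itemize}
\end{lemma}

Thus $M(s)=(1+s)^\alpha$ corresponds to polynomial stability. The choice $M(s)=e^{as}$ gives $\norm{T(t)A^{-1}}=O(1/\log t)$, see~\cite{BD}.

\begin{lemma}
\label{lem:cascade}
If $G$ is $M$-stable and $F$ is bounded, then the following operators are $M$-stable:
\[
\pmat{G&F\\0&D-I}\qquad\text{and}\qquad\pmat{D-I&F\\0&G}.
\]
\end{lemma}

\begin{proof}
We use only that $D$ is skew-adjoint, so by duality it is enough to treat the first matrix. The resolvent estimate follows from the triangular form. Choose an inner product in which $G$ is dissipative. An orbit $(x(t),w(t))$ starting from $(x_0,w_0)$ satisfies $\norm{w(t)}=e^{-t}\norm{w_0}$ and $\norm{x(t)}\le\norm{x_0}+\norm F\norm{w_0}$. For large $\kappa$ the quadratic form
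\[
\norm{x_0}^2+2\re\int_0^\infty\iprod{Fw(t)}{x(t)}\,dt+\kappa\norm{w_0}^2
\]
therefore defines an equivalent inner product. It is nonincreasing along orbits, because $\norm{x(t)}^2\le\norm{x_0}^2+2\re\int_0^t\iprod{Fw(s)}{x(s)}\,ds$.
\end{proof}

The following result is essentially due to Phillips~\cite{Phi}. We include a proof because our operators are not densely defined.

\begin{lemma}
\label{lem:phillips}
Let $S$ and $S'$ be dissipative operators in $Z$. Assume that $\Dom(S)+\Dom(S')$ is dense, and that $\iprod{S\xi}{\eta}=\iprod{\xi}{S'\eta}$ for all $\xi\in\Dom(S)$ and $\eta\in\Dom(S')$. Then there is a generator $G$ of a contraction semigroup on $Z$ such that $S\subset G$ and $S'\subset G^*$.
\end{lemma}

\begin{proof}
The maps $(I-S)\xi\mapsto(I+S)\xi$ and $(I-S')\eta\mapsto(I+S')\eta$ extend to contractions $V_0:Z_0\to Z$ and $V_1:Z_1\to Z$, where $Z_0$ and $Z_1$ are the closures of $\ran(I-S)$ and $\ran(I-S')$. The duality relation gives $\iprod{V_0a}{b}=\iprod{a}{V_1b}$ for $a\in Z_0$ and $b\in Z_1$. Hence $V_0$ and $V_1^*$ can serve as the first column and the first row of a matrix from $Z_0\oplus Z_0^\perp$ to $Z_1\oplus Z_1^\perp$. Parrott's lemma~\cite{Par} states that if the first column and the first row are contractions, then the remaining entry can be chosen to make the matrix a contraction. We obtain a contraction $V$ on $Z$ with $V|_{Z_0}=V_0$ and $V^*|_{Z_1}=V_1$.

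Since $V$ is a contraction, $I+V$ and $I+V^*$ have the same kernel. This kernel is orthogonal to $\ran(I+V)\supset\Dom(S)$ and to $\ran(I+V^*)\supset\Dom(S')$, so it is trivial. Thus $G=(V-I)(V+I)^{-1}$ is densely defined and dissipative, and $R(1,G)=\frac12(I+V)$. By the Lumer--Phillips theorem $G$ generates a contraction semigroup. Finally, $R(1,G)(I-S)\xi=\xi$ and $R(1,G)^*(I-S')\eta=\eta$, which gives the two inclusions.
\end{proof}

For well-posed linear systems we refer to~\cite{Sta}, and for admissibility to~\cite[Ch.~4]{TW}. A well-posed system $\Sigma$ has a generator $A$, an admissible control operator $B\in\Lin(U,X_{-1})$, and an admissible observation operator $C\in\Lin(\Dom(A),Y)$. Its transfer function is bounded on every half-plane $\re\lambda\ge\sigma>\omega_0(A)$. We write $A$ also for the extension $A\in\Lin(X,X_{-1})$. Classical trajectories satisfy $\dot x=Ax+Bu$ and $y=C\&D(x,u)$, where the output map $C\&D$ is defined on the pairs $(x,u)$ with $Ax+Bu\in X$. The dual system has generator $A^*$, control operator $C^*$ and observation operator $B^*$.

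A \emph{well-posed controller} for $\Sigma$ is a well-posed system with input $y$ and output $u$ whose feedback interconnection with $\Sigma$ is well-posed. The last condition holds, in particular, if the transfer function of the controller tends to zero uniformly as $\re\lambda\to\infty$, see~\cite[Ch.~7]{Sta}. We again denote the closed-loop generator by $A_e$.

We use two standard facts. First, by~\cite[Sec.~6]{SW2} the \emph{Lax--Phillips operator}
\begin{equation}
\label{eq:LP}
\mathbf A(\eta,x,v)=(\eta',\,Ax+Bv(0),\,v')\quad\text{on}\quad
\mathbf X=L^2(\R_-;Y)\times X\times L^2(\R_+;U)
\end{equation}
is a generator. Its domain consists of the triples with $\eta,v\in H^1$, $Ax+Bv(0)\in X$ and $\eta(0)=C\&D(x,v(0))$. The reflection $(\eta,x,v)\mapsto(v(-\cdot),x,\eta(-\cdot))$ takes $\mathbf A^*$ to the Lax--Phillips operator of the dual system~\cite[Sec.~3]{SW3}. Second, let $K$ be an admissible observation operator for a bounded semigroup $T_G(t)$ with generator $G$. Then $(\Lambda z)(\tau)=e^{-\tau}KT_G(\tau)z$ extends to a bounded operator into $L^2(\R_+)$, and for $z\in\Dom(G)$
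\begin{equation}
\label{eq:Lambda}
\Lambda z\in H^1(\R_+),\qquad(\Lambda z)(0)=Kz,\qquad(\Lambda z)'=\Lambda Gz-\Lambda z .
\end{equation}

\section{Stabilization by Dynamic Output Feedback}
\label{sec:main}

We state the main results here and prove them in Sections~\ref{sec:bounded}--\ref{sec:counter}. The first is the separation principle for bounded $B$ and $C$.

\begin{theorem}
\label{thm:sep}
Let $A$ be a generator on $X$, and let $B\in\Lin(U,X)$ and $C\in\Lin(X,Y)$. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] There are $K\in\Lin(X,U)$ and $L\in\Lin(Y,X)$ such that $A+BK$ and $A+LC$ are $M$-stable.
\item[\textup{(ii)}] There are a generator $A_c$ on a Hilbert space $X_c$ and operators $B_c\in\Lin(Y,X_c)$ and $C_c\in\Lin(X_c,U)$ such that $A_e$ in~\eqref{eq:Ae} is $M$-stable.
\end{itemize}
If \textup{(i)} holds, then in \textup{(ii)} one can take $X_c=X$ and $C_c=K$.
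\end{theorem}

Together with Lemma~\ref{lem:known}(a) this gives the polynomial case.

\begin{corollary}
\label{cor:pol}
Assume that the semigroups generated by $A+BK$ and $A+LC$ are polynomially stable with $\alpha_1$ and $\alpha_2$, and that each is similar to a contraction semigroup. Then there is a controller~\eqref{eq:contr} on $X$ for which $T_e(t)$ is polynomially stable with $\max\{\alpha_1,\alpha_2\}$ and similar to a contraction semigroup.
\end{corollary}

By the implication from (ii) to (i), a smaller closed-loop exponent is possible in this class only if suitable $K$ and $L$ already achieve it.

For well-posed systems the feedback operators must be allowed to be unbounded. We also allow the state feedback to have internal dynamics.

\begin{definition}
\label{def:stabilizable}
A well-posed system is \emph{$M$-stabilizable} if there are an $M$-stable generator $G$ on a Hilbert space $Z$, a surjective $\Pi\in\Lin(Z,X)$, and an observation operator $K\in\Lin(\Dom(G),U)$ admissible for $G$, such that
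\begin{equation}
\label{eq:cover}
\Pi Gz=A\Pi z+BKz,\qquad z\in\Dom(G).
\end{equation}
It is \emph{$M$-detectable} if its dual system is $M$-stabilizable.
\end{definition}

In applications $Z=X$ and $\Pi=I$, and then~\eqref{eq:cover} says that $G=A+BK$. No joint well-posedness of the state feedback and the output injection is required.

\begin{theorem}
\label{thm:wp}
A well-posed linear system has a well-posed controller for which $A_e$ is $M$-stable if and only if it is $M$-stabilizable and $M$-detectable.
\end{theorem}

Similarity to a contraction semigroup cannot be replaced by boundedness in these results.

\begin{theorem}
\label{thm:counter}
There are a generator $A$ on a Hilbert space $X$ and operators $B,L\in\Lin(\C,X)$ and $C,K\in\Lin(X,\C)$ with the following properties. The semigroups generated by $A+BK$ and $A+LC$ are polynomially stable with $\alpha=2$. For every well-posed controller, the closed-loop semigroup is unbounded.
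\end{theorem}

If the open-loop semigroup is contractive, no similarity assumption on the feedbacks is needed, and the controller can be written down.

\begin{theorem}
\label{thm:explicit}
Let $T(t)$ be a contraction semigroup, and let $B$ and $C$ be bounded. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] There are bounded $K$ and $L$ such that $A+BK$ and $A+LC$ generate polynomially stable semigroups.
\item[\textup{(b)}] $T_e(t)$ is polynomially stable for some controller~\eqref{eq:contr} with bounded $B_c$ and $C_c$.
\item[\textup{(c)}] There is $\beta>0$ such that, for both $E=B^*$ and $E=C$,
\begin{equation}
\label{eq:hautus}
\norm x\lesssim(1+\abs\omega)^\beta\bigl(\norm{(i\omega-A)x}+\norm{Ex}\bigr),\qquad x\in\Dom(A),\ \omega\in\R .
\end{equation}
\item[\textup{(d)}] $T_e(t)$ is polynomially stable for the controller
\begin{equation}
\label{eq:explicit}
\dot z=Az+2Bu+C^*(y-Cz),\qquad u=-B^*z .
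\end{equation}
\end{itemize}
If \textup{(c)} holds, then \textup{(d)} holds with the exponent $2\beta$.
\end{theorem}

\begin{remark}
Replacing $2Bu$ by $Bu$ in~\eqref{eq:explicit} gives the controller that fails in Example~\ref{ex:observer}. In that example~\eqref{eq:hautus} holds with $\beta=\alpha/2$, so~\eqref{eq:explicit} stabilizes it with the exponent $\alpha$. The implication from (c) to (a) is known from~\cite{CPSST}.
\end{remark}

\section{Lyapunov Functions for $M$-Stable Semigroups}
\label{sec:lyap}

The natural energy of a damped system often has zero dissipation on a large subspace. We will modify the energy so that its dissipation alone determines the rate of decay. To formulate this, we need to measure how much of a vector lies near a frequency $\omega$. For a generator $A$ on $X$, fix $\sigma>\omega_0(A)$ and put
\[
\abs x_{A,\omega}=\norm{R(\sigma+i\omega,A)x},\qquad x\in X,\ \omega\in\R .
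\]

\begin{lemma}
\label{lem:freq}
Let $A$ and $A'$ be generators on $X$ and $X'$.
\begin{itemize}
\item[\textup{(a)}] Let $J,F\in\Lin(X,X')$ satisfy $J\Dom(A)\subset\Dom(A')$ and $A'J=JA+F$ on $\Dom(A)$. Then $\abs{Jx}_{A',\omega}\lesssim\abs x_{A,\omega}$. If $J$ is bounded below, then also $\abs x_{A,\omega}\lesssim\abs{Jx}_{A',\omega}$.
\item[\textup{(b)}] If $A$ generates a contraction semigroup, then $\abs x_{A^*,-\omega}^2\lesssim\abs x_{A,\omega}\norm x$.
\end{itemize}
In particular, up to constant factors $\abs x_{A,\omega}$ is unaffected by the choice of $\sigma$, by an equivalent renorming, and by bounded perturbations of $A$.
\end{lemma}

\begin{proof}
For $\lambda=\sigma+i\omega$ and $\lambda'=\sigma'+i\omega$ we have
\[
R(\lambda',A')J=\bigl(J+R(\lambda',A')(F+(\sigma-\sigma')J)\bigr)R(\lambda,A).
\]
This proves the first estimate in (a), and with $J=I$ it proves the last claim. If $J$ is bounded below, take $\sigma=\sigma'$ so large that $J+R(\lambda',A')F$ is bounded below uniformly in $\omega$. This gives the second estimate.

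For (b), let $y=R(1+i\omega,A)^*x$. Since $A^*$ is dissipative,
\[
\norm y^2\le\re\iprod{(1-i\omega-A^*)y}{y}=\re\iprod{R(1+i\omega,A)x}{x}\le\norm{R(1+i\omega,A)x}\norm x.\qedhere
\]
\end{proof}

\begin{definition}
Let $h(x)=\iprod{Hx}{x}$, where $H\in\Lin(X)$ and $H\ge0$. The form $h$ is \emph{$M$-effective for $A$} if for every $\eps>0$ there is $c\ge1$ such that
\[
\abs x_{A,\omega}^2\le c\,M(\abs\omega+c)\,h(x)+\eps\norm x^2,\qquad x\in X,\ \omega\in\R .
\]
\end{definition}

By Lemma~\ref{lem:freq}, this property survives arbitrary bounded perturbations of $A$. The next theorem thus splits $M$-stability into a robust part and an energy inequality.

\begin{theorem}
\label{thm:lyap}
A generator $A$ is $M$-stable if and only if there are an equivalent inner product $[\cdot,\cdot]$ on $X$ and a form $h$, $M$-effective for $A$, such that
\begin{equation}
\label{eq:lyap}
\re[Ax,x]\le-h(x),\qquad x\in\Dom(A).
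\end{equation}
In this case the adjoint of $A$ with respect to $[\cdot,\cdot]$ also satisfies~\eqref{eq:lyap}, and $h$ is $M$-effective for it.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} We work in the inner product $[\cdot,\cdot]$, in which the semigroup is contractive, and take $\sigma=1$. Let $x\in\Dom(A)$ and $f=(i\omega-A)x$. Then $h(x)\le\norm f\norm x$ and $x=R(1+i\omega,A)(x+f)$. With $\eps=1/4$ we get
\[
\norm x^2\le2\abs x_{A,\omega}^2+2\norm f^2\le2cM(\abs\omega+c)\norm f\norm x+\tfrac12\norm x^2+2\norm f^2,
\]
which implies~\eqref{eq:lower}. Write $h(x)=[Hx,x]$. The generator $A+H$ is dissipative, and hence so is $A^*+H$. Lemma~\ref{lem:freq}(b) and Young's inequality show that $h$ is $M$-effective for $A^*$.

\emph{Necessity.} We may assume that the semigroup is contractive and that $\norm{R(is,A)}\le N(\abs s)$, where $N(s)=cM(s+c)\ge1$. Put $w(s)=1/N(\abs s+1)$ and define
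\begin{equation}
\label{eq:newip}
[x,y]=\iprod xy+\frac1\pi\int_\R w(s)\iprod{R(is,A)x}{R(is,A)y}\,ds .
\end{equation}

We first show that this is an equivalent inner product. Plancherel's theorem gives
\begin{equation}
\label{eq:planch}
\eps\int_\R\norm{R(\eps+is,A)y}^2\,ds\le\pi\norm y^2,\qquad\eps>0,\ y\in X.
\end{equation}
For $n\in\Z$ let $I_n=[n-\frac12,n+\frac12]$, $\eps_n=1/N(\abs n+\frac12)$ and $x_n=R(1+in,A)x$. If $s\in I_n$, then $w(s)\le\eps_n\le1$ and $\eps_n\norm{R(is,A)}\le1$. Two applications of the resolvent identity give
\[
R(is,A)x=x_n+(1+i(n-s))\bigl(I+\eps_nR(is,A)\bigr)R(\eps_n+is,A)x_n .
\]
Hence $\norm{R(is,A)x}\le\norm{x_n}+3\norm{R(\eps_n+is,A)x_n}$ on $I_n$, and by~\eqref{eq:planch}
\[
\int_{I_n}w(s)\norm{R(is,A)x}^2\,ds\le(2+18\pi)\norm{x_n}^2 .
\]
The resolvent identity also gives $\norm{x_n}\le\frac32\norm{R(1+is,A)x}$ for $s\in I_n$. Therefore $\sum_n\norm{x_n}^2\le\frac94\pi\norm x^2$ by~\eqref{eq:planch}, and $\norm x^2\le[x,x]\lesssim\norm x^2$.

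We next define $h$. The harmonic function $\lambda\mapsto\re\iprod{R(\lambda,A)x}{x}$ on $\C^+$ is continuous up to $i\R$, and its values lie between $0$ and $\norm x^2/\re\lambda$. By the Herglotz representation it is the Poisson integral of its boundary values. With $p_x(s)=\pi^{-1}\re\iprod{R(is,A)x}{x}\ge0$ this reads
\begin{equation}
\label{eq:poisson}
\re\iprod{R(\sigma+i\omega,A)x}{x}=\int_\R\frac{\sigma\,p_x(s)}{\sigma^2+(s-\omega)^2}\,ds,\qquad\sigma>0 .
\end{equation}
Multiplying by $\sigma$ and letting $\sigma\to\infty$ shows that $\int_\R p_x(s)\,ds\le\norm x^2$. Thus
\[
h(x)=\int_\R w(s)p_x(s)\,ds
\]
is a bounded nonnegative quadratic form. For $x\in\Dom(A)$ the identity $R(is,A)Ax=isR(is,A)x-x$ gives $\re\iprod{R(is,A)Ax}{R(is,A)x}=-\pi p_x(s)$. Consequently $\re[Ax,x]=\re\iprod{Ax}{x}-h(x)\le-h(x)$.

Finally, dissipativity and~\eqref{eq:poisson} imply, for every $r>0$,
\begin{align*}
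\norm{R(1+i\omega,A)x}^2&\le\re\iprod{R(1+i\omega,A)x}{x}
\le\int_{\abs{s-\omega}\le r}p_x(s)\,ds+r^{-2}\norm x^2\\
&\le N(\abs\omega+r+1)\,h(x)+r^{-2}\norm x^2 .
\end{align*}
So $h$ is $M$-effective for $A$.
\end{proof}

\section{Systems with Bounded Control and Observation}
\label{sec:bounded}

This section contains the proofs of Theorems~\ref{thm:sep} and~\ref{thm:explicit}. We first show that dynamic state feedback can be replaced by static feedback.

\begin{lemma}
\label{lem:static}
Let $A$ be a generator on $X$ and $B\in\Lin(U,X)$. Assume that~\eqref{eq:cover} holds with an $M$-stable $G$ on $Z$, a surjective $\Pi\in\Lin(Z,X)$, and $K\in\Lin(Z,U)$. Then $A+BK_0$ is $M$-stable for some $K_0\in\Lin(X,U)$.
\end{lemma}

\begin{proof}
Equip $Z$ with the inner product and the form $h$ that Theorem~\ref{thm:lyap} provides for $G$. Equip $X$ with the quotient norm, so that $J=\Pi^*$ is an isometry. By~\eqref{eq:cover}, for $y\in\Dom(A^*)$ we have $Jy\in\Dom(G^*)$ and $G^*Jy=JA^*y+K^*B^*y$. With $K_0=KJ$ it follows that
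\[
\re\iprod{(A+BK_0)^*y}{y}=\re\iprod{G^*Jy}{Jy}\le-h(Jy).
\]
The form $h$ is $M$-effective for $G^*$, and $\abs y_{(A+BK_0)^*,\omega}\lesssim\abs{Jy}_{G^*,\omega}$ by Lemma~\ref{lem:freq}(a). Hence $h\circ J$ is $M$-effective for $(A+BK_0)^*$. By Theorem~\ref{thm:lyap} this operator is $M$-stable, and so is its adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sep}}]
Assume (ii). Then~\eqref{eq:cover} holds with $G=A_e$, $\Pi=(I,0)$ and the bounded feedback $(0,C_c)$. Lemma~\ref{lem:static} gives the operator $K$ in (i). The same argument applied to $A_e^*$ gives $L^*$.

Assume (i). We construct the controller in three steps.

\emph{Step 1: the energy.} Apply Theorem~\ref{thm:lyap} to $A+BK$, and from now on let $\iprod\cdot\cdot$ denote the resulting inner product of $X$. We obtain a form $h_1$ with
\begin{equation}
\label{eq:h1}
\re\iprod{(A+BK)^*z}{z}\le-h_1(z),\qquad z\in\Dom(A^*).
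\end{equation}
Apply Theorem~\ref{thm:lyap} also to $A+LC$, and multiply the resulting inner product and form by a large constant. We obtain $P\in\Lin(X)$ with $P\ge I$ and a form $h_2$ with
\begin{equation}
\label{eq:h2}
\re\iprod{(I+P)(A+LC)e}{e}\le-h_2(e),\qquad e\in\Dom(A).
\end{equation}
By Lemma~\ref{lem:freq}, $h_1$ is $M$-effective for $A^*$ and $h_2$ is $M$-effective for $A$.

On $Z=X\times X$ define an equivalent Hilbert norm and a bounded nonnegative form by
\[
\norm{(x,z)}_Z^2=\norm x^2+\iprod{P(x-z)}{x-z},\qquad h(x,z)=h_1(z)+h_2(x-z).
\]
Adjoints on $Z$ are taken in this norm, and $H\ge0$ is defined by $h(\xi)=\iprod{H\xi}{\xi}_Z$. Let $J_1z=(z,z)$ and $J_2e=(e,0)$. Then
\begin{equation}
\label{eq:J}
(x,z)=J_1z+J_2(x-z),\qquad J_1^*(x,z)=x,\qquad h\circ J_1=h_1,\qquad h\circ J_2=h_2 .
\end{equation}
We choose
\[
C_c=K,\qquad B_c=-P^{-1}(I+P)L,\qquad F=\pmat{0&BC_c\\B_cC&0}\in\Lin(Z).
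\]

\emph{Step 2: the operator $A_c$.} Define $S$ on $J_2\Dom(A)$ and $S'$ on $J_1\Dom(A^*)$ by
\[
SJ_2e=J_2Ae+(F+H)J_2e,\qquad S'J_1z=J_1A^*z+(F^*+H)J_1z .
\]
By~\eqref{eq:J} the sum of the two domains is dense, and
\[
\iprod{J_2Ae}{J_1z}_Z=\iprod{Ae}{z}=\iprod{e}{A^*z}=\iprod{J_2e}{J_1A^*z}_Z .
\]
Thus $S$ and $S'$ satisfy the duality relation of Lemma~\ref{lem:phillips}. They are dissipative, since~\eqref{eq:h2} and~\eqref{eq:h1} give
\begin{align*}
\re\iprod{SJ_2e}{J_2e}_Z&=\re\iprod{(I+P)Ae-PB_cCe}{e}+h_2(e)\le0,\\
\re\iprod{S'J_1z}{J_1z}_Z&=\re\iprod{A^*z}{z}+\re\iprod{BKz}{z}+h_1(z)\le0 .
\end{align*}
Let $G$ be the generator from Lemma~\ref{lem:phillips}, and let $T_0(t)$ be the semigroup generated by $G_0=G-F-H$. We have $G_0J_2=J_2A$ on $\Dom(A)$ and $G_0^*J_1=J_1A^*$ on $\Dom(A^*)$. Therefore
\[
T_0(t)J_2=J_2T(t)\qquad\text{and}\qquad J_1^*T_0(t)=T(t)J_1^* .
\]
These identities determine the first column and the first row of $T_0(t)$. They show that $T_0(t)=\diag(T(t),T_c(t))$ for a strongly continuous semigroup $T_c(t)$ on $X$. Let $A_c$ be its generator. Then $G_0=\diag(A,A_c)$ and $A_e=G_0+F=G-H$. In particular,
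\[
\re\iprod{A_e\xi}{\xi}_Z\le-h(\xi),\qquad\xi\in\Dom(A_e).
\]

\emph{Step 3: the rate.} By Theorem~\ref{thm:lyap} it remains to show that $h$ is $M$-effective for $A_e$. We have $A_eJ_2=J_2A+FJ_2$ and $A_e^*J_1=J_1A^*+F^*J_1$, and $A_e^*$ generates a contraction semigroup on $Z$. Lemma~\ref{lem:freq} gives
\[
\abs{J_2e}_{A_e,\omega}\lesssim\abs e_{A,\omega},\qquad
\abs{J_1z}_{A_e,\omega}^2\lesssim\abs{J_1z}_{A_e^*,-\omega}\norm z\lesssim\abs z_{A^*,-\omega}\norm z .
\]
Write $\xi\in Z$ as $J_1z+J_2e$. Then $\norm z+\norm e\lesssim\norm\xi_Z$ and $h(\xi)=h_1(z)+h_2(e)$. For every $\delta>0$,
\[
\abs\xi_{A_e,\omega}^2\lesssim\abs e_{A,\omega}^2+\delta^{-1}\abs z_{A^*,-\omega}^2+\delta\norm z^2,
\]
with a constant independent of $\delta$. We apply the effectiveness of $h_2$ with $\eps=\delta$ and that of $h_1$ with $\eps=\delta^2$. This gives $\abs\xi_{A_e,\omega}^2\lesssim c_\delta M(\abs\omega+c_\delta)h(\xi)+\delta\norm\xi_Z^2$ for some $c_\delta\ge1$. Since $\delta$ is arbitrary, $h$ is $M$-effective for $A_e$.
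\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:explicit}}]
We begin with an observation from~\cite{CPSST}. Suppose that~\eqref{eq:hautus} holds for a dissipative generator $A$ and a bounded $E$. If $f=(i\omega-A+E^*E)x$, then $\norm{Ex}^2\le\norm f\norm x$, and~\eqref{eq:hautus} yields $\norm x\lesssim(1+\abs\omega)^{2\beta}\norm f$. So $A-E^*E$ generates a polynomially stable semigroup. In particular (c) implies (a).

Assume (a) or (b). Applying the polynomial resolvent bound to $(i\omega-A-LC)x$, or to $(i\omega-A_e)(x,0)$, gives~\eqref{eq:hautus} for the pair $(A,C)$. By duality it also holds for the pair $(A^*,B^*)$. By the observation, $A^*-BB^*$ generates a polynomially stable semigroup, and hence so does $A-BB^*$. This gives~\eqref{eq:hautus} for $(A,B^*)$, and (c) follows. Clearly (d) implies (b).

Assume (c), and let $A_e$ be the closed-loop generator for~\eqref{eq:explicit}. For $\xi=(x,z)$ write $e=x-z$, and use the norm $\norm\xi^2=\norm x^2+\norm e^2$. The closed-loop equations are
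\[
\dot x=Ax-BB^*z,\qquad\dot e=Ae+BB^*z-C^*Ce .
\]
Since $x-e=z$, we get $\re\iprod{A_e\xi}{\xi}\le-\norm{B^*z}^2-\norm{Ce}^2$. Let $f=(i\omega-A_e)\xi$. Then $\norm{B^*z}^2+\norm{Ce}^2\le\norm f\norm\xi$, and the equations show that
\[
\norm{(i\omega-A)z}+\norm{(i\omega-A)e}\lesssim\norm f+\norm{B^*z}+\norm{Ce}.
\]
Apply~\eqref{eq:hautus} to $z$ with $E=B^*$, and to $e$ with $E=C$. We obtain
\[
\norm\xi\lesssim(1+\abs\omega)^\beta\bigl(\norm f+\norm f^{1/2}\norm\xi^{1/2}\bigr),
\]
so $\norm\xi\lesssim(1+\abs\omega)^{2\beta}\norm f$. By~\eqref{eq:lower} and Lemma~\ref{lem:known}(a), (d) holds with the exponent $2\beta$.
\end{proof}

\section{Well-Posed Linear Systems}
\label{sec:wp}

To prove Theorem~\ref{thm:wp} we attach a delay line to the input and another to the output. The lines belong to the controller, which can read and modify their whole contents. This turns the unbounded control and observation into bounded ones. Let $\mathbf A$ be the operator in~\eqref{eq:LP}, let $W=L^2(\R_-;Y)\times L^2(\R_+;U)$, and define
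\[
\mathbf B\in\Lin(W,\mathbf X),\qquad\mathbf B(\eta,v)=(\eta,0,v),\qquad\mathbf C=\mathbf B^* .
\]

\begin{lemma}
\label{lem:lines}
If $\Sigma$ is $M$-stabilizable, then $\mathbf A+\mathbf B\mathbf K$ is $M$-stable for some $\mathbf K\in\Lin(\mathbf X,W)$.
\end{lemma}

\begin{proof}
\emph{The input line.} Let $A_0(x,v)=(Ax+Bv(0),v')$ on $X_0=X\times L^2(\R_+;U)$ be the Lax--Phillips operator of the system without output. Take $G$, $\Pi$ and $K$ from Definition~\ref{def:stabilizable}, and let $\Lambda$ be as in~\eqref{eq:Lambda}. Fix $\sigma>\omega_0(A)$. Since $B$ is admissible,
\[
\Theta w=\int_0^\infty e^{-\sigma t}T(t)Bw(-t)\,dt
\]
defines a bounded operator from $L^2(\R;U)$ to $X$. Integration by parts gives
\begin{equation}
\label{eq:Theta}
A\Theta w+Bw(0)=\Theta w'+\sigma\Theta w,\qquad w\in H^1(\R;U).
\end{equation}
As $\Pi$ is surjective, there is a bounded $F$ with $\Pi F=(1+\sigma)\Theta$. Write $w_+=w|_{\R_+}$, and on $Z\times L^2(\R;U)$ define
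\[
G_0=\pmat{G&F\\0&D-I},\qquad\Pi_0(z,w)=(\Pi z+\Theta w,\ \Lambda z+w_+)\in X_0 .
\]
The operator $G_0$ is $M$-stable by Lemma~\ref{lem:cascade}. The map $\Pi_0$ is surjective, as one sees by taking $w=0$ on $\R_-$. By~\eqref{eq:Lambda},~\eqref{eq:cover} and~\eqref{eq:Theta}, $\Pi_0$ maps $\Dom(G_0)$ into $\Dom(A_0)$, and
\begin{align*}
A_0\Pi_0(z,w)&=(\Pi Gz+\Theta w'+\sigma\Theta w,\ \Lambda Gz-\Lambda z+w_+'),\\
\Pi_0G_0(z,w)&=A_0\Pi_0(z,w)+(0,\ \Lambda z+\Lambda Fw-w_+).
\end{align*}
The last term is bounded in $(z,w)$ and acts only on the input line. By Lemma~\ref{lem:static} there is $K_0\in\Lin(X_0,L^2(\R_+;U))$ such that $G_1\xi=A_0\xi+(0,K_0\xi)$ is $M$-stable.

\emph{The output line.} Since $\Sigma$ is well-posed, $C_0(x,v)=C\&D(x,v(0))$ is an admissible observation operator for $A_0$. It is then also admissible for the bounded perturbation $G_1$, see~\cite[Sec.~5.4]{TW}. Let $\Lambda_1$ be the operator in~\eqref{eq:Lambda} for the pair $(G_1,C_0)$, with its values extended by zero to $\R$. For $(\eta,\xi)\in L^2(\R_-;Y)\times X_0=\mathbf X$ put $\mathbf K(\eta,\xi)=(-\eta,K_0\xi)$. Then
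\[
(\mathbf A+\mathbf B\mathbf K)(\eta,\xi)=(\eta'-\eta,\ G_1\xi),\qquad\text{where }\eta(0)=C_0\xi .
\]
Extend $\eta$ by zero and define $J(\eta,\xi)=(\eta+\Lambda_1\xi,\ \xi)\in L^2(\R;Y)\times X_0$. This map is bounded and bounded below. On $\Dom(\mathbf A)$ the two parts of $\eta+\Lambda_1\xi$ match at the origin, so this function is in $H^1(\R;Y)$. By~\eqref{eq:Lambda},
\[
J(\mathbf A+\mathbf B\mathbf K)=\pmat{D-I&2\Lambda_1\\0&G_1}J .
\]
The matrix is $M$-stable by Lemma~\ref{lem:cascade}. Pulling back through $J$ the inner product in which it is dissipative, together with the estimate~\eqref{eq:lower}, shows that $\mathbf A+\mathbf B\mathbf K$ is $M$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:wp}}]
Assume that $A_e$ is $M$-stable for a well-posed controller. The signal $u$ is an output of the well-posed closed-loop system. Hence $u(t)=KT_e(t)\xi$ for $\xi\in\Dom(A_e)$, with $K$ admissible for $A_e$. The state equation of $\Sigma$ at $t=0$ is~\eqref{eq:cover} with $G=A_e$ and $\Pi=(I,0)$. So $\Sigma$ is $M$-stabilizable. The interconnection of the two dual systems has the generator $A_e^*$, so $\Sigma$ is also $M$-detectable.

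Conversely, let $\Sigma$ be $M$-stabilizable and $M$-detectable. Lemma~\ref{lem:lines}, applied to $\Sigma$ and to its dual, shows that $(\mathbf A,\mathbf B,\mathbf C)$ satisfies condition (i) of Theorem~\ref{thm:sep}. Hence there are a generator $A_c$ and bounded $B_c$ and $C_c$ such that
\[
\mathbf A_e=\pmat{\mathbf A&\mathbf BC_c\\B_c\mathbf C&A_c}
\]
is $M$-stable. Consider the controller with state $(\eta,v,z)$ given by
\[
\partial_t(\eta,v)=\partial_\tau(\eta,v)+C_cz,\qquad\dot z=A_cz+B_c(\eta,v),\qquad\eta(t,0)=y(t),\qquad u(t)=v(t,0).
\]
Without the terms $B_c$ and $C_c$ it consists of two uncoupled shifts and the semigroup $T_c(t)$. That system is well-posed and its transfer function is zero. Denote its generator, control operator and observation operator by $A^\circ$, $B^\circ$ and $C^\circ$. The omitted terms form a bounded perturbation $Q$ of $A^\circ$. The controller is therefore well-posed, with the transfer function
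\[
C^\circ R(\lambda,A^\circ+Q)\,Q\,R(\lambda,A^\circ)B^\circ .
\]
By admissibility the two outer factors are $O((\re\lambda)^{-1/2})$ as $\re\lambda\to\infty$. Thus the interconnection with $\Sigma$ is well-posed.

By the description of $\Dom(\mathbf A)$, every classical solution of $\dot\xi=\mathbf A_e\xi$ consists of a trajectory of $\Sigma$ and a trajectory of the controller, with the common signals $u(t)=v(t,0)$ and $y(t)=\eta(t,0)$. Closed-loop trajectories are unique and $\Dom(\mathbf A_e)$ is dense. Hence $\mathbf A_e$ is the closed-loop generator, up to the order of the components.
\end{proof}

\section{Failure of the Principle for Bounded Semigroups}
\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. Our system contains a stored $L^2$ signal that enters together with the control and is measured one time unit later. A state feedback can cancel the signal, and an observer can account for it afterwards, but an output feedback has to filter it. We show that a suitable filter would make a lacunary series the quotient of two Hardy space functions.

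The first lemma turns bounded semigroups into polynomially stable ones while changing little at high frequencies. Let $\psi(\lambda)=\lambda+(\lambda+1)^{-1}$.

\begin{lemma}
\label{lem:relax}
If $G$ generates a bounded semigroup on $Z$, then
\[
\widetilde G=\pmat{G&-I\\I&-I}
\]
generates a semigroup on $Z\times Z$ that is polynomially stable with $\alpha=2$.
\end{lemma}

\begin{proof}
For $\re\lambda\ge0$ we have $\re\psi(\lambda)>\re\lambda$, and the unique solution of $(\lambda-\widetilde G)(x,p)=(f,g)$ is
\begin{equation}
\label{eq:relax}
x=R(\psi(\lambda),G)\Bigl(f-\frac g{\lambda+1}\Bigr),\qquad p=\frac{x+g}{\lambda+1}.
\end{equation}
Since $\re\psi(i\omega)=(1+\omega^2)^{-1}$, we get $\norm{R(i\omega,\widetilde G)}\lesssim1+\omega^2$.

If $\varphi$ is holomorphic on $\C^+$ and $\re\varphi(\lambda)\ge\re\lambda$, then composition with $\varphi$ is a contraction on $H^2(\C^+)$, see~\cite{EJ}. By expansion in an orthonormal basis the same holds on $H^2(\C^+;Z)$. Taking $\varphi(\lambda)=\psi(\lambda+\sigma)-\sigma$ gives
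\[
\int_\R\norm{R(\psi(\sigma+is),G)f}^2\,ds\le\int_\R\norm{R(\sigma+is,G)f}^2\,ds,\qquad\sigma>0,\ f\in Z.
\]
With~\eqref{eq:relax} this proves the integral estimate of Lemma~\ref{lem:known}(b) for $\widetilde G$. Conjugation by $\diag(I,-I)$ takes $\widetilde G^*$ to the matrix built from $G^*$, so the estimate holds for the adjoint too. The claim follows from Lemma~\ref{lem:known}.
\end{proof}

Let $\mathcal B(a)$ be the set of Laplace transforms, on $\C^+$, of functions in $L^\infty(\R_+)$ with norm at most $a$. It is invariant under vertical translations. By weak$^*$ compactness it is closed under pointwise limits. Laplace transforms are marked with a hat.

\begin{lemma}
\label{lem:H2}
Let $F$ be holomorphic on $\C^+$. If $F\hat w\in\mathcal B(N\norm w)$ for all $w\in L^2(\R_+)$, then $F\in H^2(\C^+)$.
\end{lemma}

\begin{proof}
Let $\rho_m(t)=me^{-mt}$, and let $a_m\in L^\infty(\R_+)$ satisfy $\hat a_m=F\hat\rho_m$. The continuous function $a_m*w$ has the Laplace transform $F\,\widehat{\rho_m*w}$. Hence $\abs{(a_m*w)(t)}\le N\norm{\rho_m*w}\le N\norm w$ for all $t$ and $w$, which implies $\norm{a_m}_{L^2}\le N$. The functions $mF(\lambda)/(\lambda+m)$ are therefore bounded in $H^2(\C^+)$. Letting $m\to\infty$ proves the claim.
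\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:counter}}]
\emph{Step 1: a family of systems.} Let $(\chi_m)_{m\ge0}$ be the standard basis of $\ell^2$, let $S\chi_m=\chi_{m+1}$, and let $P$ be the orthogonal projection onto the closed span of $\{\chi_{3^j}:j\ge1\}$. Foguel's operator
\[
V=\pmat{S^*&P\\0&S}\qquad\text{on}\quad E=\ell^2\times\ell^2
\]
is power bounded~\cite{Fog,Hal}. Put $b=(0,\chi_0)$, $c_0=(0,\chi_1)$ and $c_1=(\chi_0,0)$, and let $\phi_k(\zeta)=\sum_{m\ge0}\iprod{V^mb}{c_k}\zeta^m$. The upper right entry of $V^m$ is $\sum_{l=0}^{m-1}(S^*)^{m-1-l}PS^l$, so
\[
\phi_0(\zeta)=\zeta,\qquad\phi_1(\zeta)=\sum_{j\ge1}\zeta^{2\cdot3^j+1}.
\]
Let $X_1=L^2(0,1;E)$. Extend $x\in X_1$ to $\R_+$ by $x(r+1)=Vx(r)$, and set $(T_1(t)x)(r)=x(r+t)$. This is a bounded strongly continuous semigroup. We denote its generator by $A_1$.

Fix $f\in L^2(0,1)$. Let $B_1=f(\cdot)b\in X_1$, and for $w\in L^2(\R)$ let
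\[
C_lw=\int_0^1w(r-l)\overline{f(r)}\,dr,\qquad l=1,2 .
\]
Note that $C_2=C_1e^{-D}$. On $Z=X_1\times L^2(\R)$ define
\[
G=\pmat{A_1&B_1C_1\\0&D},\qquad B_0=\pmat{B_1\\0},\qquad L_0=\pmat{-T_1(1)B_1\\0},
\]
and $C_0=(0,C_2)$, $K_0=(0,-C_1)$. The operator $G+B_0K_0=\diag(A_1,D)$ generates a bounded semigroup. So does $G+L_0C_0$. Indeed, with $\Gamma(s)=T_1(t-s)B_1C_1e^{sD}$ for $s\le t$, the off-diagonal entry of its semigroup at time $t$ is
\[
\int_0^t\bigl(\Gamma(s)-\Gamma(s-1)\bigr)\,ds=\int_{t-1}^t\Gamma(s)\,ds-\int_{-1}^0\Gamma(s)\,ds .
\]
Our system $\Sigma_f$ on $X=Z\times Z$ is given by
\[
A=\pmat{G&-I\\I&-I},\qquad B=\pmat{B_0\\0},\qquad C=(C_0,0).
\]
Let $K=(K_0,0)$ and $L=(L_0,0)^T$. By Lemma~\ref{lem:relax}, $A+BK$ and $A+LC$ generate polynomially stable semigroups with $\alpha=2$, for every $f$.

\emph{Step 2: a necessary condition.} Assume that a well-posed controller makes the closed-loop semigroup of $\Sigma_f$ bounded. The input of $\Sigma_f$ has no effect on its output. If $\Sigma_f$ starts from zero, then $y=0$ and the controller evolves freely, so $T_c(t)$ is bounded. The transfer function $q$ of the controller is thus holomorphic on $\C^+$, and $q(\lambda)$, $C_cR(\lambda,A_c)$ and $R(\lambda,A_c)B_c$ are bounded for $\re\lambda\ge1$. The identity
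\[
q(\lambda)=q(\lambda+1)+C_cR(\lambda+1,A_c)\bigl(I+R(\lambda,A_c)\bigr)R(\lambda+1,A_c)B_c
\]
shows that for some $N\in\N$
\begin{equation}
\label{eq:qbound}
\abs{q(\lambda)}\le N(1+1/\re\lambda),\qquad\lambda\in\C^+ .
\end{equation}

For $g\in L^2(0,1)$ write $\hat g(\mu)=\int_0^1e^{-\mu r}g(r)\,dr$ and $\check g(\mu)=\int_0^1e^{\mu(r-1)}\overline{g(r)}\,dr$. Let $w\in L^2(\R)$ vanish on $\R_-$, and let $\mu\in\C^+$. Then $(R(\mu,D)w)(r)=e^{\mu r}\hat w(\mu)$ for $r\le0$. Also $(R(\mu,A_1)x)(r)=e^{\mu r}\int_r^\infty e^{-\mu s}x(s)\,ds$, and $\iprod b{c_k}=0$. Hence
\begin{gather*}
C_1R(\mu,D)w=\check f(\mu)\hat w(\mu),\qquad C_2R(\mu,D)w=e^{-\mu}\check f(\mu)\hat w(\mu),\\
\iprod{R(\mu,A_1)B_1}{g(\cdot)c_k}=\phi_k(e^{-\mu})\,e^\mu\check g(\mu)\hat f(\mu).
\end{gather*}
Start the controller from zero and $\Sigma_f$ from $((0,w),0)$. Let $x_1(t)$ be the $X_1$-part of the first component of the state of $\Sigma_f$. Taking Laplace transforms as in~\eqref{eq:relax} gives
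\[
\hat x_1(\lambda)=R(\mu,A_1)B_1\bigl(C_1+q(\lambda)C_2\bigr)R(\mu,D)w,\qquad\mu=\psi(\lambda).
\]
So the Laplace transform of $\iprod{x_1(t)}{g(\cdot)c_k}$ is
\begin{equation}
\label{eq:response}
\lambda\mapsto\phi_k(e^{-\mu})\,e^\mu\check g(\mu)\hat f(\mu)\check f(\mu)\bigl(1+e^{-\mu}q(\lambda)\bigr)\hat w(\mu),\qquad\mu=\psi(\lambda).
\end{equation}

Let $\mathcal E_N$ be the set of $f\in L^2(0,1)$ with the following property: there is a holomorphic $q$ satisfying~\eqref{eq:qbound} such that the function~\eqref{eq:response} belongs to $\mathcal B(N\norm g\norm w)$ for all $g\in L^2(0,1)$, $w\in L^2(\R_+)$ and $k\in\{0,1\}$. We have shown that if some controller makes the closed-loop semigroup of $\Sigma_f$ bounded, then $f\in\mathcal E_N$ for some $N$. By Montel's theorem each $\mathcal E_N$ is closed. By Baire's theorem it therefore suffices to prove that $\mathcal E_N$ has empty interior.

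\emph{Step 3: the high-frequency limit.} Suppose that $f_0$ is an interior point of $\mathcal E_N$, and let $g_n(r)=e^{2\pi inr}$. For some $\eps>0$ we have $f_n=f_0+\eps g_n\in\mathcal E_N$ for all $n\in\N$. Let $q_n$ be the corresponding functions. Along a subsequence, $q_n(\lambda+2\pi in)$ converges to a holomorphic function $q_\infty(\lambda)$ that satisfies~\eqref{eq:qbound}.

We evaluate~\eqref{eq:response} at $\lambda+2\pi in$, with $(f,g,w,q)$ replaced by $(f_n,g_n,g_nw,q_n)$. The points $\mu_n=\psi(\lambda+2\pi in)$ satisfy $\mu_n-2\pi in\to\lambda$. Put $\theta(\lambda)=(1-e^{-\lambda})/\lambda$. By the Riemann--Lebesgue lemma,
\[
\hat f_n(\mu_n)\to\eps\theta(\lambda),\qquad\check f_n(\mu_n)\to\eps\theta(\lambda),\qquad\check g_n(\mu_n)\to\theta(\lambda),\qquad\widehat{g_nw}(\mu_n)\to\hat w(\lambda).
\]
It follows that $F_k\hat w\in\mathcal B(N\norm w)$ for all $w\in L^2(\R_+)$, where
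\[
F_k(\lambda)=\eps^2\phi_k(e^{-\lambda})\,e^\lambda\theta(\lambda)^3\bigl(1+e^{-\lambda}q_\infty(\lambda)\bigr),\qquad k=0,1 .
\]
By Lemma~\ref{lem:H2}, $F_0$ and $F_1$ belong to $H^2(\C^+)$. By~\eqref{eq:qbound}, $F_0(\lambda)\ne0$ for large real $\lambda$. Hence $\phi_1(e^{-\lambda})=e^{-\lambda}F_1(\lambda)/F_0(\lambda)$ has finite nontangential limits almost everywhere on $i\R$. Thus $\phi_1$ has finite radial limits almost everywhere on the unit circle. But a lacunary series that is Abel summable on a set of positive measure has square summable coefficients~\cite[Ch.~V, Thm.~6.4]{Zyg}. This contradiction completes the proof.
\end{proof}

\section{Wave Equations with Non-Collocated Control and Observation}
\label{sec:wave}

The separation principle converts decay estimates for damped equations into results on output feedback. The actuator and the sensor can be analysed one at a time, and their relative position plays no role.

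\subsection{The Two-Dimensional Equation}

Let $\Omega\subset\R^2$ be a bounded domain and let $\Omega_1,\Omega_2\subset\Omega$ be nonempty open sets. Consider
\[
v_{tt}=\Delta v+\mathbf 1_{\Omega_1}u,\qquad v|_{\partial\Omega}=0,\qquad y=v_t|_{\Omega_2}.
\]
On $X=H_0^1(\Omega)\times L^2(\Omega)$ the operator $A$ is skew-adjoint, and $B$ and $C$ are bounded. The operators $A-BB^*$ and $A-C^*C$ generate the contraction semigroups of the wave equations with the damping coefficients $\mathbf 1_{\Omega_1}$ and $\mathbf 1_{\Omega_2}$. Theorem~\ref{thm:sep} has the following consequences.
\begin{itemize}
\item Let $\Omega=(0,\pi)^2$, with $\Omega_1$ and $\Omega_2$ arbitrary. Both damped semigroups are polynomially stable with $\alpha=2$ by~\cite[Thm.~2.3]{AL}. Hence some controller makes $T_e(t)$ bounded, with $\norm{T_e(t)A_e^{-1}}=O(t^{-1/2})$.
\item In the same square, let $\Omega_1=(0,1)\times(0,\pi)$ be the strip considered in~\cite{Pau14}, and let $\Omega_2=(\pi-1,\pi)\times(0,\pi)$ be the opposite strip. Each damped semigroup has the exact exponent $3/2$ by~\cite{Stahn}. We obtain $\norm{T_e(t)A_e^{-1}}=O(t^{-2/3})$, the same rate as under collocated damping.
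\item Let $\Omega$ be any smooth bounded domain, with $\Omega_1$ and $\Omega_2$ arbitrary. Both damped generators are $M$-stable with $M(s)=e^{as}$ for some $a>0$ by~\cite{Leb}. We obtain $\norm{T_e(t)A_e^{-1}}=O(1/\log t)$.
\end{itemize}

\subsection{The One-Dimensional Equation}

Let $0<r_1<r_2<1$, and consider a string with a point force and a point measurement,
\[
w_{tt}=w_{rr}+\delta_{r_1}u(t),\qquad w(0,t)=w(1,t)=0,\qquad y(t)=w_t(r_2,t).
\]
Here $B$ and $C$ are unbounded but admissible. The transfer function
\[
\frac{\sinh(\lambda r_1)\sinh(\lambda(1-r_2))}{\sinh\lambda}
\]
is bounded for $\re\lambda\ge1$, so the system is well-posed. The same formula with $r_1=r_2$ shows that the two collocated transfer functions are bounded there as well.

Assume that $r_1$ and $r_2$ are badly approximable, for instance quadratic irrationals. The eigenvalues of $A$ are $ik\pi$ for $k\in\Z\setminus\{0\}$, and the normalized eigenvectors $\varphi_k$ satisfy
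\[
\abs{B^*\varphi_k}=\abs{\sin(k\pi r_1)}\ge c/\abs k,\qquad\abs{C\varphi_k}=\abs{\sin(k\pi r_2)}\ge c/\abs k
\]
for some $c>0$. The wavepacket criterion~\cite[Thm.~1.1]{CPSST} shows that $A-BB^*$ and $A^*-C^*C$ are $M$-stable with $M(s)=(1+s)^2$. The feedbacks $-B^*$ and $-C$ are admissible for these generators by the energy inequality. The system is therefore $M$-stabilizable and $M$-detectable, and Theorem~\ref{thm:wp} provides a well-posed controller for which $T_e(t)$ is polynomially stable with $\alpha=2$.

\section{Conclusions}
\label{sec:concl}

Among semigroups that are similar to contraction semigroups, a rate of resolvent growth can be achieved by dynamic output feedback exactly when it can be achieved both by state feedback and by output injection. This holds for all well-posed linear systems. The observer-based controller may fail in this setting, but a controller built from two Lyapunov functions always succeeds. For semigroups that are merely bounded the separation principle is false, already for bounded control and observation of rank one.

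The controllers in this paper are infinite-dimensional, and apart from~\eqref{eq:explicit} they are obtained from an extension theorem. We have not treated strongly stable semigroups whose generators have spectrum on the imaginary axis.

\end{document}
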